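\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cou}{\mathcal{C}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Stability and Instability of the Dirac Vacuum\\ with Self-Generated Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Dirac vacuum with a momentum cutoff is stable once transverse photons are included. In the Hartree approximation, and for cutoffs up to the Landau scale, it is stable if and only if the photon mass counterterm is at least its one-loop value. Above this value a polarized vacuum exists for external charges and currents of any strength. With the Breit potential the Hartree--Fock vacuum is unstable for every positive fine structure constant. For the fully quantized theory in a box of side $L$, the vacuum energy without counterterm is $-cL^5$ to leading order, with an explicit $c>0$. With a counterterm it is $O(L^3)$, and its weak coupling limit shows photon condensation exactly below the same threshold.
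\end{abstract}

\section{Introduction}\label{sec1}

The Dirac vacuum is called stable if its energy cannot be lowered by creating electron-positron pairs. For the Coulomb interaction this property is well understood in mean-field theory, that is, in the Bogoliubov--Dirac--Fock (BDF) model of Chaix and Iracane \cite{CI}. The free vacuum is stable if the fine structure constant $\alpha$ is at most $4/\pi$ \cite{CIL,BBHS}, and without cutoff this bound is sharp \cite{HRS}. With a momentum cutoff $\Lambda$ there is a polarized vacuum for every external charge of finite Coulomb energy \cite{HLSe,GLS}, and the thermodynamic limit exists \cite{HLSo}.

In all of these works the photons are omitted. Much less is known when the vacuum can generate a magnetic field. Gravejat, Hainzl, Lewin and S\'er\'e \cite{GHLS} replaced the cutoff by a Pauli--Villars regularization and constructed a polarized vacuum for weak external fields, as a local saddle point. For the quantized theory one has ground states if the interaction is also cut off in space \cite{BDG,Tak}, and a volume dependent lower bound on a torus \cite{JW}. To our knowledge two questions have remained open: whether the vacuum of the BDF model is stable in the presence of photons, and whether the vacuum energy of the quantized theory is extensive. This paper answers them.

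A momentum cutoff is not gauge invariant. In perturbation theory it produces a quadratically divergent photon mass \cite[Section 7.5]{PS}, which one removes with a counterterm $\frac{\mu}{2}\int A^2$. With the charge absorbed into the vector potential $A$, and with $m$ the electron mass, the one-loop value of $\mu$ is
\begin{equation}\label{muc}
 \mu_c=\frac{\Lambda^3}{3\pi^2\sqrt{\Lambda^2+m^2}}.
\end{equation}
The idea that an uncompensated term of this kind gives $A$ a vacuum expectation value is familiar in physics \cite{Bj,KT}; see \cite{CPGM} for graphene. The value (\ref{muc}) comes from weak, constant fields. The stability problem concerns fields of arbitrary size and shape.

Our first result is that $\mu_c$ is nevertheless the exact stability threshold in the Hartree approximation, for all cutoffs up to the Landau scale $me^{3\pi/2\alpha}$. The endpoint $\mu=\mu_c$, at which the photon mass is cancelled, is stable. The proof rests on a lower bound for the energy of the Dirac sea whose local term is exact for constant fields. The same bound yields a globally minimizing polarized vacuum for $\mu>\mu_c$, with no smallness condition on the sources.

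Our second result concerns the Breit potential, which corresponds to $\mu=0$. If it is added to the Coulomb interaction, then the critical coupling $4/\pi$ drops to zero, whatever the cutoff.

Our third result is about the Hamiltonian of quantum electrodynamics in Coulomb gauge, with no mean-field approximation. For $\mu=0$ its ground state energy on a torus of side $L$ is $-\alpha\Lambda^6L^5/(18\pi^5)+O(L^4)$ for every $\alpha>0$, so there is no thermodynamic limit. For $\mu>0$ the energy is $O(L^3)$. We compute the energy density and the mean of $A^2$ in the limit $L\to\infty$ followed by $\alpha\to0$. They differ from the free values precisely if $\mu<\mu_c$.

Related instabilities are known for no-pair models, where $N$ electrons are confined to the free positive energy subspace. They are due to Lieb, Siedentop and Solovej \cite{LSS}, Griesemer and Tix \cite{GT}, and Lieb and Loss \cite{LL}. As in those papers, the energy is gained from the attraction of parallel currents. Here the currents are carried by pairs, so the charge density vanishes and no nuclei are needed.

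Sections~\ref{sec2}, \ref{sec3} and \ref{sec4} contain the three models and the three results (Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}). The appendix collects the computations for constant fields.

\section{Stability Threshold with Classical Magnetic Field}\label{sec2}

We use units with $\hbar=c=1$ and fix $m>0$ and $\Lambda>0$. Let $D=-i\valpha\cdot\nabla+\beta m$ and $E(p)=\sqrt{p^2+m^2}$. The one-particle space $\Hil$ consists of the functions in $L^2(\R^3;\C^4)$ with Fourier transform supported in $B=\{|p|\le\Lambda\}$, and $\Pi$ is the projection onto $\Hil$. On $\Hil$ we set $P=\chi_{(-\infty,0)}(D)$ and $P^\perp=1-P$. We write $\nu=|B|/(2\pi)^3=\Lambda^3/(6\pi^2)$, and $\tr$ for the trace on $\C^4$.

A state has density matrix $P+Q$, where $Q$ belongs to
\[
 \Q=\{Q=Q^*:\ -P\le Q\le P^\perp,\ \ Q_{++},\,Q_{--}\text{ trace class}\}.
\]
Here $Q_{++}=P^\perp QP^\perp$ and $Q_{--}=PQP$. The kinetic energy is
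\[
 T(Q)=\Tr|D|(Q_{++}-Q_{--}),
\]
which equals $\Tr DQ$ if $Q$ is trace class. From $(P+Q)^2\le P+Q$ one gets $Q^2\le Q_{++}-Q_{--}$ \cite{BBHS}, so
\begin{equation}\label{bach}
 T(Q)\ge \Tr|D|Q^2\ge m\|Q\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The charge and current densities are $\rho_Q(x)=\tr Q(x,x)$ and $J_Q(x)=\tr\valpha Q(x,x)$. We have $\int J_Q\cdot A=\Tr(Q\,\Pi\valpha\cdot A\Pi)$ and
\begin{equation}\label{HS}
 \|\Pi\valpha\cdot A\Pi\|_2^2\le4\nu\int A^2 .
\end{equation}
Hence $Q\mapsto J_Q$ is bounded from the Hilbert--Schmidt class to $L^2$, and so is $Q\mapsto\rho_Q$.

The vector potential lies in $\A=\{A\in H^1(\R^3;\R^3):\nabla\cdot A=0\}$, where $\int|\nabla\times A|^2=\int|\nabla A|^2$. Its energy, counterterm included, is
\[
 F(A)=\frac1{8\pi\alpha}\int|\nabla\times A|^2+\frac\mu2\int A^2,\qquad \mu\ge0 .
\]
With $\Cou(\rho)=4\pi\int|\widehat\rho(k)|^2k^{-2}dk\in[0,\infty]$, the Hartree (or reduced BDF) energy relative to the free vacuum is
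\[
 \E(Q,A)=T(Q)+\int J_Q\cdot A+F(A)+\frac\alpha2\,\Cou(\rho_Q).
\]

In a constant potential $a\in\R^3$ the energy density of the Dirac sea is lowered by
\[
 W(a)=\frac{2}{(2\pi)^3}\int_B\big(E(p+a)-E(p)\big)\,dp .
\]
This function is radial, and by the appendix
\begin{equation}\label{W}
 |\nabla W(a)|\le\mu_c|a|,\qquad W(a)<\frac{\mu_c}{2}a^2\quad\text{for }a\neq0 .
\end{equation}
Finally we set
\[
 \kappa=\frac{1+\arsinh(\Lambda/m)}{12\pi^2}.
\]

\begin{theorem}\label{thm1}
For all $Q\in\Q$ and $A\in H^1(\R^3;\R^3)$,
\begin{equation}\label{main}
 T(Q)+\int J_Q\cdot A\ \ge\ -\int W(A(x))\,dx-\kappa\int|\nabla A|^2 .
\end{equation}
If $\mu\ge\mu_c$ and $8\pi\alpha\kappa\le1$, then $\E\ge0$ on $\Q\times\A$, with equality only for $Q=0$, $A=0$. If $\mu<\mu_c$, then $\inf\E=-\infty$ for every $\alpha>0$.
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item The condition $8\pi\alpha\kappa\le1$ reads $1+\arsinh(\Lambda/m)\le3\pi/(2\alpha)$. For $\alpha=1/137$ it holds whenever $\Lambda\le10^{279}m$.
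\item Inequality (\ref{bach}) and the Schwarz inequality give stability for $\mu\ge2(2\pi)^{-3}\int_BE^{-1}$. For large $\Lambda$ this is about $\frac32\mu_c$, so that argument does not reach the physical value.
\item The Coulomb exchange energy lies between $-\frac{\pi\alpha}4T(Q)$ and $0$ \cite{BBHS}. Let $t=1-\pi\alpha/4>0$ and apply (\ref{main}) to $A/t$. It follows that the energy with this term included is non-negative if $t\mu\ge\mu_c$ and $8\pi\alpha\kappa\le t$. It remains unbounded below if $\mu<\mu_c$.
\item The counterterm cancels the photon mass but does not restore gauge invariance. All our statements refer to the Coulomb gauge and to a fixed cutoff.
\end{enumerate}

We first prove (\ref{main}) on the torus $\R^3/L\Z^3$. There $\Hil_L$ is spanned by the plane waves with momenta in $B_L=B\cap(2\pi/L)\Z^3$. We keep the symbols $\Pi$, $P$ and $F$, and put $\nu_L=L^{-3}\#B_L=\nu+O(L^{-1})$.

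\begin{lemma}\label{lem1}
Let $A$ be a smooth real vector field on the torus, $D_A=D+\valpha\cdot A$, and $E_p(x)=E(p+A(x))$. For every operator $0\le\gamma\le1$ on $\Hil_L$,
\[
 \Tr D_A\gamma\ \ge\ -\frac2{L^3}\sum_{p\in B_L}\int\Big(E_p+\frac{|\nabla E_p|^2}{4E_p^3}\Big)dx .
\]
\end{lemma}

\begin{proof}
We regard $D_A$ as an operator on all square integrable spinors, without cutoff. The Dirac matrices are traceless, so $\Tr\Pi D_A\Pi=0$. Therefore
\begin{equation}\label{l1}
 \Tr D_A\gamma\ge-\tfrac12\Tr\Pi(|D_A|-D_A)\Pi=-\tfrac12\Tr\Pi|D_A|\Pi .
\end{equation}
By the spectral theorem, for $v\in H^1$,
\begin{equation}\label{l2}
\begin{split}
 \sprod{v}{|D_A|v}&=\frac2\pi\int_0^\infty\Big\langle v,\frac{D_A^2}{D_A^2+s^2}v\Big\rangle ds\\
 &=\frac2\pi\int_0^\infty\min_{w\in H^1}\Big(\|v-w\|^2+s^{-2}\|D_Aw\|^2\Big)ds .
\end{split}
\end{equation}
Take $v=L^{-3/2}e^{ipx}e_\sigma$, where $e_1,\dots,e_4$ is the standard basis of $\C^4$, and $w=\phi v$ with $\phi$ real and smooth. Then $D_Aw=(M_1-iM_2)v$ with the Hermitian matrices
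\[
 M_1=\phi\,\big(\valpha\cdot(p+A)+\beta m\big),\qquad M_2=\valpha\cdot\nabla\phi .
\]
The mixed term $i[M_2,M_1]$ in $(M_1+iM_2)(M_1-iM_2)$ is traceless. Summing over $\sigma$ gives
\[
 \sum_\sigma\Big(\|v-w\|^2+s^{-2}\|D_Aw\|^2\Big)=\frac4{L^3}\int\Big((1-\phi)^2+\frac{\phi^2E_p^2+|\nabla\phi|^2}{s^2}\Big)dx .
\]
For $\phi=s^2/(s^2+E_p^2)$ the integrand equals
\[
 \frac{E_p^2}{s^2+E_p^2}+\frac{4s^2E_p^2|\nabla E_p|^2}{(s^2+E_p^2)^4}.
\]
Since $\int_0^\infty s^2(s^2+1)^{-4}ds=\pi/32$, its integral against $\frac2\pi ds$ is $E_p+|\nabla E_p|^2/(4E_p^3)$. Sum (\ref{l2}) over $\sigma$ and $p$ and insert the result in (\ref{l1}).
\end{proof}

For the instability we need states with a large current and no charge. The matrix $\Gamma=\alpha_1\alpha_2\alpha_3\beta$ will be useful. It is Hermitian and unitary, and it anticommutes with $\valpha$ and $\beta$.

\begin{lemma}\label{lem2}
Let $0\ne A_0\in\A\cap C_c^\infty$ and $\eta>0$. There are $\eps,C>0$ with the following property. For $A_R(x)=\eps A_0(x/R)$ and all large $R$ there is $Q_R\in\Q$ such that $P+Q_R$ is a projection, $\rho_{Q_R}=0$, $\Cou(J_{Q_R})<\infty$, $T(Q_R)\le CR^3$, and
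\[
 T(Q_R)+\int J_{Q_R}\cdot A_R\le-\frac{\mu_c-\eta}{2}\int A_R^2 .
\]
\end{lemma}

\begin{proof}
We drop the index $R$ and assume $\eps\le1$. Put $V=\Pi\valpha\cdot A\Pi$ and
\[
 Y=-\int_0^\infty e^{-s|D|}P^\perp VPe^{-s|D|}ds .
\]
Then $\|Y\|\le\|V\|/2m\le C\eps$, and $\|Y\|_2^2\le C\int A^2$ by (\ref{HS}). Since $|D|Y+Y|D|=-P^\perp VP$,
\[
 S:=\Tr|D|(YY^*+Y^*Y)=-\Tr VY=-\Tr VY^* .
\]
Let $P+Q$ be the projection onto the graph $\{\psi+Y\psi:\psi\in\Ran P\}$. With $Z=(1+Y^*Y)^{-1}$ this means
\[
 Q=YZY^*-Y^*YZ+YZ+ZY^* .
\]
Hence $Q\in\Q$ and $T(Q)\le S\le C\int A^2$. The trace norm of $Q-Y-Y^*$ is at most $2(1+\|Y\|)\|Y\|_2^2$. It follows that
\begin{equation}\label{l3}
 T(Q)+\Tr VQ\le-S+C\eps\int A^2 ,
\end{equation}
with $C$ independent of $\eps$ and $R$.

In momentum space $S=\sum_{i,j}\int M_{ij}(k)\widehat A_i(k)\overline{\widehat A_j(k)}\,dk$, where
\[
 M_{ij}(k)=\frac1{(2\pi)^3}\int_{B\cap(B-k)}\frac{\tr P^\perp(p+k)\alpha_iP(p)\alpha_j}{E(p+k)+E(p)}\,dp
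\]
is bounded and continuous. At $k=0$ the integrand is $(\delta_{ij}-p_ip_j/E^2)/E=\partial_i\partial_jE$. So $M_{ij}(0)=\frac12\partial_i\partial_jW(0)=\frac12\mu_c\delta_{ij}$ by (\ref{a1}), and $S/\int A^2\to\mu_c/2$ as $R\to\infty$. For small $\eps$ the energy bound now follows from (\ref{l3}).

Since $\Gamma P\Gamma=P^\perp$ and $\Gamma Y\Gamma=-Y^*$, the matrix $\Gamma$ maps the graph of $Y$ onto its orthogonal complement. Thus $\Gamma Q\Gamma=-Q$, which gives $\rho_Q=0$. Finally, $\widehat J_Q$ has compact support and is bounded, because $|\widehat J_{Y+Y^*}|\le C|\widehat A|$ and $Q-Y-Y^*$ is trace class. So $\Cou(J_Q)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose an orthonormal basis $(f_i)$ of $\Hil$ such that each $f_i$ lies in $\Ran P$ or in $\Ran P^\perp$, and $\widehat f_i$ is smooth with support in the interior of $B$. Let $G_N$ be the projection onto the span of $f_1,\dots,f_N$. For $Q\in\Q$ the operators $G_NQG_N$ belong to $\Q$. They converge to $Q$ in Hilbert--Schmidt norm, and their diagonal blocks converge in trace norm. By (\ref{W}), both sides of (\ref{main}) are continuous in $A\in H^1$. We may therefore assume that $A\in C_c^\infty$ and
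\[
 Q=\sum_{i,j\le N}q_{ij}|f_i\rangle\langle f_j| .
\]

{\em Passage to the torus.} The periodization $\sum_{n\in\Z^3}f_i(\cdot+Ln)$ lies in $\Hil_L$, in the spectral subspace of $D$ of the same sign as $f_i$. Since the $f_i$ are Schwartz functions, the Gram matrix of these $N$ vectors tends to the identity as $L\to\infty$. Let $f_i^L$ be their Gram--Schmidt orthonormalization and $Q_L=\sum q_{ij}|f_i^L\rangle\langle f_j^L|$. For large $L$ we view $A$ as a field on the torus. Then $0\le P+Q_L\le1$ and
\[
 \Tr D_AQ_L\to T(Q)+\int J_Q\cdot A .
\]
Also $\Tr D_AP=-2\sum_{p\in B_L}E(p)$, because $B_L=-B_L$. Lemma~\ref{lem1} gives
\[
 \Tr D_AQ_L\ge-\frac2{L^3}\sum_{p\in B_L}\int\Big(E_p(x)-E(p)+\frac{|\nabla E_p(x)|^2}{4E_p(x)^3}\Big)dx .
\]
The integrand is continuous and vanishes for $x$ outside the support of $A$. So the Riemann sums converge. The first two terms yield $-\int W(A)$. The third yields at least $-\kappa\int|\nabla A|^2$, by (\ref{a2}). This proves (\ref{main}).

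{\em Stability.} If $8\pi\alpha\kappa\le1$, then (\ref{main}) implies $\E(Q,A)\ge\int(\frac\mu2A^2-W(A))$. For $\mu\ge\mu_c$ this is strictly positive unless $A=0$, by (\ref{W}). If $A=0$, then $\E\ge m\|Q\|_2^2$.

{\em Instability.} If $\mu<\mu_c$, use Lemma~\ref{lem2} with $\eta<\mu_c-\mu$. Since $\int A_R^2$ is proportional to $R^3$ and $\int|\nabla A_R|^2$ to $R$, we get $\E(Q_R,A_R)\to-\infty$.
\end{proof}

We now add an external charge density $n$ and an external current $j$, and consider
\[
 \E_{n,j}(Q,A)=T(Q)+\int (J_Q+j)\cdot A+F(A)+\frac\alpha2\,\Cou(\rho_Q-n).
\]

\begin{corollary}\label{cor}
Suppose $\mu>\mu_c$ and $8\pi\alpha\kappa<1$. For every $n$ with $\Cou(n)<\infty$ and every $j\in L^2(\R^3;\R^3)$, the functional $\E_{n,j}$ attains its infimum on $\Q\times\A$.
\end{corollary}

\begin{proof}
Write $\E_0(Q,A)=T(Q)+\int J_Q\cdot A+F(A)$. Choose $0<\theta<1$ with $\mu_c\le\theta^2\mu$ and $8\pi\alpha\kappa\le\theta^2$. Applying (\ref{main}) to $A/\theta$ gives $\theta T(Q)+\int J_Q\cdot A\ge-\theta F(A)$. Hence
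\[
 \E_0(Q,A)\ge(1-\theta)\big(T(Q)+F(A)\big).
\]
So $T$ and $F$ are bounded along a minimizing sequence $(Q_l,A_l)$. For a subsequence, $Q_l\to Q$ weakly in the Hilbert--Schmidt class and $A_l\to A$ weakly in $H^1$. By Fatou's lemma $Q\in\Q$. The densities $\rho_{Q_l}$ and $J_{Q_l}$ converge weakly in $L^2$. The Coulomb term is convex and lower semicontinuous on $L^2$, hence weakly lower semicontinuous, and $\int j\cdot A_l$ converges. It remains to show $\liminf\E_0(Q_l,A_l)\ge\E_0(Q,A)$.

Fix $N$ and set
\[
 R_l=(1-G_N)Q_l(1-G_N)\in\Q,\qquad S_l=Q_l-R_l,\qquad a_l=A_l-A .
\]
Define $R$ and $S$ from $Q$ in the same way. Since $S_l=G_NQ_l+Q_lG_N-G_NQ_lG_N$, we have $\Tr DS_l\to\Tr DS$. Weak convergence in $\Hil$ implies bounded pointwise convergence. Applied to $Q_lf_i$ for $i\le N$, this gives $J_{S_l}\to J_S$ in $L^2$ by dominated convergence. Thus $\int J_{S_l}\cdot a_l\to0$, and
\[
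 \E_0(Q_l,A_l)=\E_0(R_l,a_l)+\Tr DS+\int J_Q\cdot A+F(A)+o(1).
\]
The first term on the right is non-negative. As $N\to\infty$, $\Tr DS=T(Q)-T(R)\to T(Q)$.
\end{proof}

\noindent{\em Remark.} For $\mu=\mu_c$ and $8\pi\alpha\kappa<1$, inequality (\ref{main}) still shows that $\E_{n,j}$ is bounded below if $\Cou(j)<\infty$. We do not know whether the infimum is then attained.

\section{Instability of the Vacuum with Breit Interaction}\label{sec3}

In this section there is no vector potential. The particles interact through the Coulomb and Breit potentials, and the Hamiltonian is normal ordered with respect to $P$. Let
\[
 b_{ij}(x)=\frac1{2|x|}\Big(\delta_{ij}+\frac{x_ix_j}{x^2}\Big).
\]
The direct part of the Breit energy is $-\frac\alpha2\Cou(J_Q^T)$, where $J^T$ is the divergence free part of $J$; see \cite[Section 3]{GT}. The Hartree--Fock energy is therefore
\[
 \E^{B}(Q)=T(Q)+\frac\alpha2\Big(\Cou(\rho_Q)-\Cou(J_Q^T)-X(Q)\Big),
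\]
with the exchange term
\[
 X(Q)=\iint\Big(\frac{\tr Q(x,y)Q(y,x)}{|x-y|}-\sum_{i,j}b_{ij}(x-y)\tr\alpha_iQ(x,y)\alpha_jQ(y,x)\Big)dx\,dy .
\]
It is defined for those $Q\in\Q$ for which both direct terms are finite.

\begin{theorem}\label{thm2}
For all $\alpha,m,\Lambda>0$ there is $c>0$ such that, for all large $R$, some pure state $Q_R$ with $\rho_{Q_R}=0$ and $T(Q_R)=O(R^3)$ satisfies $\E^B(Q_R)\le-cR^5$. In particular $\inf\E^B=-\infty$.
\end{theorem}

\noindent{\em Remark.} The no-pair instability in \cite{GT} is a collapse to arbitrarily large momenta. Here all momenta stay below $\Lambda$ and the state spreads out.

\begin{proof}
In coordinates with one axis along $x$, the matrix $|x|\,b(x)$ is diagonal with entries $\frac12,\frac12,1$. Together with Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ and (\ref{bach}) this gives
\[
 |X(Q)|\le3\iint\frac{\tr Q(x,y)Q(y,x)}{|x-y|}\,dx\,dy\le\frac{3\pi}2T(Q).
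\]
Take $Q_R$ from Lemma~\ref{lem2} with $\eta=\mu_c/2$. Then $T(Q_R)$ and $X(Q_R)$ are $O(R^3)$, and $\int J_{Q_R}\cdot A_R\le-c_1R^3$ with $c_1>0$. Since $A_R$ is divergence free, the Schwarz inequality yields
\[
 \Cou(J_{Q_R}^T)\ge4\pi\,\frac{\big(\int J_{Q_R}\cdot A_R\big)^2}{\int|\nabla A_R|^2}\ge c_2R^5,\qquad c_2>0. \qedhere
\]
\end{proof}

\section{Vacuum Energy with Quantized Radiation Field}\label{sec4}

We return to the torus and quantize both fields. The fermions are described by the antisymmetric Fock space over $\Hil_L$. Writing $[h]$ for the second quantization of $\Pi h\Pi$, we set
\[
 K=[D]+2\sum_{p\in B_L}E(p)\ge0,\qquad \rho_k=[e^{-ikx}],\qquad J_k=[\valpha e^{-ikx}],
\]
for $k\in(2\pi/L)\Z^3$. Both $\rho_k$ and $J_k$ vanish for $|k|>2\Lambda$, so photons with such momenta decouple and are omitted. Unless stated otherwise, sums over $k$ run over $0<|k|\le2\Lambda$.

Each $k$ carries two real orthonormal polarization vectors $e_{k\lambda}\perp k$ and annihilation operators $a_{k\lambda}$. The counterterm is included in the frequency
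\[
 \omega_k=\sqrt{k^2+4\pi\alpha\mu}.
\]
With $g_k=(2\pi\alpha/(L^3\omega_k))^{1/2}$, the field and the Hamiltonian are
\begin{align*}
 \mathbf A(x)&=\sum_{k,\lambda}g_ke_{k\lambda}\big(a_{k\lambda}e^{ikx}+a_{k\lambda}^*e^{-ikx}\big),\\
 H_\mu&=K+\sum_{k,\lambda}\Big(\omega_ka_{k\lambda}^*a_{k\lambda}+g_ke_{k\lambda}\cdot(a_{k\lambda}J_k^*+a_{k\lambda}^*J_k)\Big)+\frac{2\pi\alpha}{L^3}\sum_k\frac{\rho_k^*\rho_k}{k^2}.
\end{align*}
There are finitely many modes, so $H_\mu$ has compact resolvent. Let $E_L(\mu)$ be its lowest eigenvalue and $\Psi_L$ any normalized ground state.

For $\mu>0$ define
\[
 e(\mu)=\min_{a\in\R^3}\Big(\frac\mu2a^2-W(a)\Big).
\]
By the appendix, all minimizers have the same length $r_\mu$. For $\mu\ge\mu_c$ we have $e(\mu)=0$ and $r_\mu=0$. For $\mu<\mu_c$ we have $e(\mu)<0$ and $r_\mu>0$.

\begin{theorem}\label{thm3}
For every $\alpha>0$, as $L\to\infty$,
\begin{equation}\label{L5}
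 E_L(0)=-\frac{\alpha\Lambda^6}{18\pi^5}\,L^5+O(L^4),
\end{equation}
whereas $E_L(\mu)=O(L^3)$ if $\mu>0$. For each $\mu>0$ there are $\alpha_0,C>0$ such that, for $\alpha\le\alpha_0$,
\begin{equation}\label{weak}
 e(\mu)-C\alpha^{2/3}\le\liminf_{L\to\infty}\frac{E_L(\mu)}{L^3}\le\limsup_{L\to\infty}\frac{E_L(\mu)}{L^3}\le e(\mu)+C\alpha .
\end{equation}
Moreover
\begin{equation}\label{cond}
 \lim_{\alpha\to0}\ \limsup_{L\to\infty}\ \Big|\frac1{L^3}\int\sprod{\Psi_L}{\mathbf A(x)^2\Psi_L}\,dx-r_\mu^2\Big|=0 .
\end{equation}
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item For fixed $L$ one has $E_L(\mu)\to0$ as $\alpha\to0$. So the limits $\alpha\to0$ and $L\to\infty$ of the energy density commute exactly when $\mu\ge\mu_c$. For $0<\mu<\mu_c$ the conventionally normalized field $\alpha^{-1/2}\mathbf A$ has size $r_\mu\alpha^{-1/2}$.
\item Our trial states are neutral, so the theorem also holds in the sector of zero charge. Normal ordering the Coulomb term changes $H_\mu$ by an operator of norm $O(\alpha L^3)$ and does not affect the theorem either.
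\item We do not prove that $E_L(\mu)/L^3$ converges at fixed $\alpha,\mu>0$.
\end{enumerate}

The next lemma compares $H_\mu$ with the classical problem. Its upper bound uses a coherent photon state, as in \cite[Section 4]{GT}. Its lower bound combines the coherent state method of Hepp and Lieb \cite{HL} with a separate estimate of the large momenta, as is done for the polaron in \cite{LT}.

Let $\A_L$ be the space of real divergence free trigonometric polynomials with momenta $0<|k|\le2\Lambda$. For $A\in\A_L$ put
\begin{align*}
 U_L(A)&=\min_{0\le\gamma\le1}\Tr D_A\gamma+2\sum_{p\in B_L}E(p)+F(A)\\
 &=-\tfrac12\Tr|\Pi D_A\Pi|+2\sum_{p\in B_L}E(p)+F(A).
\end{align*}

\begin{lemma}\label{lem3}
There is a constant $C$, depending only on $\Lambda$, such that for all $\delta>0$ and large $L$
\[
 \inf_{\A_L}U_L-2\sum_{|k|\le\delta}\omega_k-\frac{24\pi\alpha\nu_L^2L^3}{\delta^2}\ \le\ E_L(\mu)\ \le\ \inf_{\A_L}U_L+C\alpha L^3 .
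\]
If $\mu>0$, then also $E_L(\mu)\ge-6\nu_L^2L^3/\mu$.
\end{lemma}

\begin{proof}
Let $|z\rangle$ be the coherent state with $a_{k\lambda}|z\rangle=z_{k\lambda}|z\rangle$. Put $A_z=\langle z|\mathbf A|z\rangle\in\A_L$ and $\zeta_k=\sum_\lambda z_{k\lambda}e_{k\lambda}$. Then
\begin{equation}\label{coh}
 F(A_z)=\frac14\sum_k\omega_k|\zeta_k+\overline{\zeta_{-k}}|^2\le\sum_{k,\lambda}\omega_k|z_{k\lambda}|^2 ,
\end{equation}
with equality if $\zeta_k=\overline{\zeta_{-k}}$ for all $k$. Every $A\in\A_L$ equals $A_z$ for such a $z$.

{\em Upper bound.} Given $A$, choose $z$ in this way. The matrix $\Pi D_A\Pi$ is invertible on $\Hil_L$, because its square is at least $m^2$. Let $\gamma$ be its negative spectral projection. Then $\Gamma\gamma\Gamma=1-\gamma$. As trial state we take the product of $|z\rangle$ and the Slater determinant with density matrix $\gamma$. Its energy is $U_L(A)$ plus the Coulomb term. With $u_k=\Pi e^{-ikx}\Pi$,
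\[
 \langle\rho_k^*\rho_k\rangle=|\Tr\gamma u_k|^2+\Tr\gamma u_k^*(1-\gamma)u_k .
\]
Conjugation with $\Gamma$ shows $\Tr\gamma u_k=\frac12\Tr u_k=0$. The second term is at most $\Tr\gamma=2\nu_LL^3$. So the Coulomb energy is at most $4\pi\alpha\nu_L\sum_kk^{-2}\le C\alpha L^3$.

{\em Lower bound.} We drop the Coulomb term. Each component of the current density $J(x)=L^{-3}\sum_{\text{all }k}J_ke^{ikx}$ is the second quantization of an operator whose non-zero eigenvalues are $\nu_L,\nu_L,-\nu_L,-\nu_L$. Hence
\begin{equation}\label{J}
 \|e\cdot J(x)\|\le2\nu_L\quad\text{for }|e|=1,\qquad \sum_kJ_k^*\cdot J_k\le L^3\int J(x)^2dx\le12\nu_L^2L^6 .
\end{equation}
Completing the square, the mode $(k,\lambda)$ contributes at least
\[
 -\frac{2\pi\alpha}{L^3\omega_k^2}(e_{k\lambda}\cdot J_k)^*(e_{k\lambda}\cdot J_k).
\]
Using this for all modes, with $\omega_k^2\ge4\pi\alpha\mu$ and $K\ge0$, proves the last claim. Using it only for $|k|>\delta$ costs at most $24\pi\alpha\nu_L^2L^3/\delta^2$.

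For the modes with $|k|\le\delta$ we use the resolution of the identity $\int|z\rangle\langle z|\,dz=1$, together with
\[
 a=\int z\,|z\rangle\langle z|\,dz,\qquad a^*a=\int(|z|^2-1)|z\rangle\langle z|\,dz .
\]
The sum of $K$ and the terms belonging to these modes is then
\[
 \int\Big(K+[\valpha\cdot A_z]+\sum_{|k|\le\delta,\,\lambda}\omega_k(|z_{k\lambda}|^2-1)\Big)\otimes|z\rangle\langle z|\,dz .
\]
By (\ref{coh}), the operator in parentheses is at least $U_L(A_z)-2\sum_{|k|\le\delta}\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $k_0=2\pi/L$ and $n(t)=(\cos t,\sin t,0)$. Both upper bounds use the helical field
\[
 A^r(x)=r\,n(k_0x_3)\in\A_L,\qquad F(A^r)=\Big(\frac{k_0^2}{8\pi\alpha}+\frac\mu2\Big)r^2L^3 .
\]

{\em The case $\mu=0$.} For $A\in\A_L$ we have $\int|\nabla A|^2\ge k_0^2\int A^2$. By (\ref{J}) and $K\ge0$,
\[
 U_L(A)\ge\int\Big(\frac{k_0^2}{8\pi\alpha}A^2-2\nu_L|A|\Big)\ge-\frac{8\pi\alpha\nu_L^2L^3}{k_0^2}.
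\]
For the converse let $V=\Pi\,\valpha\cdot n(k_0x_3)\,\Pi$. Multiplication by $\valpha\cdot n(k_0x_3)$ is unitary and shifts momenta by $\pm k_0$ along the third axis. Only $O(L^2)$ points of $B_L$ are within distance $k_0$ of $\partial B$. Hence
\[
 \Tr|V|\ge\Tr V^2=4\nu L^3+O(L^2).
\]
Since $\Tr|\Pi D\Pi|=O(L^3)$, it follows that
\[
 U_L(A^r)\le-2\nu rL^3+\frac{k_0^2r^2L^3}{8\pi\alpha}+C(rL^2+L^3).
\]
We choose $r=8\pi\alpha\nu/k_0^2$. The two bounds give
\[
 \inf U_L=-\frac{2\alpha\nu^2}{\pi}L^5+O(L^4).
\]
Now (\ref{L5}) follows from Lemma~\ref{lem3} with $\delta=\Lambda$.

{\em The case $\mu>0$.} Lemma~\ref{lem3} and $U_L(0)=0$ give $E_L(\mu)=O(L^3)$. Put
\[
 W_L(a)=\frac2{L^3}\sum_{p\in B_L}\big(E(p+a)-E(p)\big).
\]
In Lemma~\ref{lem1} we estimate $|\nabla E_p|\le|\nabla A|$ and $E_p\ge m$. If $4\pi\alpha\nu_L\le m^3$, the magnetic energy dominates the gradient term, and
\[
 U_L(A)\ge\int\Big(\frac\mu2A^2-W_L(A)\Big).
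\]
We have $W_L(a)\le2\nu_L|a|$, and $W_L\to W$ locally uniformly. Therefore $\liminf L^{-3}\inf U_L\ge e(\mu)$. Lemma~\ref{lem3} with $\delta=\alpha^{1/6}\Lambda$ gives the lower bound in (\ref{weak}).

For the upper bound fix $r=r_\mu$ and an integer $N\ge0$. We expand $\Tr(\Pi D_{A^r}\Pi)^N$ in plane waves. For $p$ at distance more than $Nk_0$ from $\partial B$ the projections can be omitted, and all intermediate momenta equal $p+O(L^{-1})$. Thus
\[
 \lim_{L\to\infty}\frac{\Tr(\Pi D_{A^r}\Pi)^N}{L^3}=\int_0^{2\pi}\frac{dt}{2\pi}\int_B\frac{dp}{(2\pi)^3}\tr\big(\valpha\cdot(p+rn(t))+\beta m\big)^N .
\]
All these matrices have norm at most $E(\Lambda)+r$. By the Weierstrass theorem we may replace the $N$-th power by the absolute value. Since $W$ is radial, this gives $L^{-3}U_L(A^r)\to e(\mu)$. Lemma~\ref{lem3} completes the proof of (\ref{weak}).

{\em The condensate.} Let $|t|<\mu$. Adding $\frac t2\int\mathbf A^2$ to $H_\mu$ changes the frequencies of the oscillators to $\omega_k'=(\omega_k^2+4\pi\alpha t)^{1/2}$, and it leaves their coupling to the current unchanged. The resulting operator is therefore unitarily equivalent to $H_{\mu+t}+\sum_k(\omega_k'-\omega_k)$. Here $|\omega_k'-\omega_k|\le2\pi\alpha|t|/|k|$. Using $\Psi_L$ as a trial state we obtain
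\[
 \frac t2\int\sprod{\Psi_L}{\mathbf A(x)^2\Psi_L}\,dx\ge E_L(\mu+t)-E_L(\mu)-C\alpha L^3 .
\]
Divide by $L^3$, let $L\to\infty$ and then $\alpha\to0$. By (\ref{weak}) the right side becomes $e(\mu+t)-e(\mu)$. Now divide by $t$ and let $t\to0$ from either side. Since $e'(\mu)=r_\mu^2/2$, this proves (\ref{cond}).
\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We derive the properties of $W$ and $e$ used above, and the value of $\kappa$.

The function $\Delta E=2/E+m^2/E^3$ is positive, radial and strictly decreasing. Hence
\[
 \Delta W(a)=\frac2{(2\pi)^3}\int_{B+a}\Delta E
\]
is positive, and it is strictly smaller than $\Delta W(0)$ for $a\ne0$. As a convolution of two symmetric non-increasing functions, it is radial and non-increasing. The divergence theorem gives
\begin{equation}\label{a1}
 \Delta W(0)=\frac2{(2\pi)^3}\,\frac{4\pi\Lambda^3}{E(\Lambda)}=3\mu_c .
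\end{equation}
Write $W(a)=w(|a|)$. Then $3w'(r)/r$ is the mean of $\Delta W$ over the ball of radius $r$, and $w'\le2\nu$. So $w'(r)/r$ decreases strictly from $\mu_c$ to $0$ as $r$ goes from $0$ to $\infty$. This proves (\ref{W}).

The derivative of $\frac\mu2r^2-w(r)$ is $r(\mu-w'(r)/r)$. For $\mu\ge\mu_c$ the only minimizer is $r_\mu=0$. For $0<\mu<\mu_c$ it is the unique positive solution of $w'(r)=\mu r$, and the minimum is negative. In particular $r_\mu$ is continuous in $\mu$. From
\[
 \tfrac t2r_{\mu+t}^2\le e(\mu+t)-e(\mu)\le\tfrac t2r_\mu^2
\]
we get $e'(\mu)=r_\mu^2/2$.

For the gradient term let $u\in\R^3$. We have
\[
 \int_B\frac{(q\cdot u)^2}{E(q)^5}\,dq=\frac{4\pi u^2}3\int_0^\Lambda\frac{q^4\,dq}{E(q)^5}\le\frac{4\pi u^2}3\arsinh(\Lambda/m).
\]
Outside $B$ the integrand is at most $u^2\Lambda^{-3}$. So the set $(B+a)\setminus B$ contributes at most $4\pi u^2/3$, for any $a$. With $q=p+A(x)$ we have $\partial_iE_p=q\cdot\partial_iA/E(q)$, and therefore
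\begin{equation}\label{a2}
 \frac2{(2\pi)^3}\int_B\frac{|\nabla E_p|^2}{4E_p^3}\,dp=\frac1{16\pi^3}\sum_i\int_{B+A(x)}\frac{(q\cdot\partial_iA)^2}{E(q)^5}\,dq\le\kappa|\nabla A(x)|^2 .
\end{equation}

\end{document}
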